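\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[pdfencoding=auto]{hyperref}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\logcrys}{\textup{log-crys}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[On the comparison theorem for log de Rham-Witt cohomology]{On the comparison theorem for relative log de Rham-Witt cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Matsuue's comparison theorem between relative log de Rham-Witt cohomology and relative log crystalline cohomology, over any ring in which $p$ is nilpotent.
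We replace the basic Witt differentials by a normal form obtained directly from the relations among $F$, $V$ and $d$.
One argument covers smooth schemes, normal crossing divisors and semistable log schemes.
It also applies to every log smooth $p$-saturated morphism of fine log schemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Illusie \cite{Ill} proved that the crystalline cohomology of a smooth scheme over a perfect base of characteristic $p$ is the hypercohomology of its de Rham-Witt complex.
Hyodo and Kato \cite{HK} obtained a logarithmic version over a perfect field.
Langer and Zink \cite{LZ} obtained a relative version over any ring $R$ in which $p$ is nilpotent.

Matsuue \cite{Ma} defined a relative log de Rham-Witt complex $W_m\Lambda^\bullet_{X/S}$ and a comparison morphism from log crystalline cohomology,
\[
	c_m:\bR u_{m*}\mathcal{O}_{X/W_m(S)}\to W_m\Lambda^\bullet_{X/S}.
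\]
His main theorem (\cite{Ma} Theorems 7.2 and 7.9) says that $c_m$ is an isomorphism if $X$ is a smooth scheme with normal crossing divisor over $S=\Spec R$, or a semistable log scheme over $S=\Spec(R,\bN)$.
It also gives an isomorphism of cohomology groups in the limit over $m$, when $R$ is Noetherian and $X$ is proper.
Hirayama and Shiho \cite{HS} extended the theorem to log smooth saturated morphisms of fs log schemes.
They impose a condition $(\spadesuit)$ on the base, which requires it to be locally smooth over a quotient of a monoid algebra by a radical ideal of the monoid.

These proofs over a general base rest on the basic Witt differentials of Langer and Zink.
Those are explicit elements indexed by fractional weights and ordered partitions of their supports, and one has to work out their products, their phantom components and the action of $F$, $V$ and $d$ on them.
For semistable log schemes, Matsuue then passes through the complex over the base with trivial log structure, a Mayer-Vietoris sequence and an induction on the number of components.
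Hirayama and Shiho pass from a torus through three successively larger classes of monoid algebras.

In this paper, we prove Matsuue's theorem in full (Theorem \ref{thm:main}) without these computations and without assuming the non-logarithmic case.
Let $\Omega_m$ be the log de Rham complex of the standard lift to $W_m(R)$ of a toric local model, and let $\sigma$ be its map to the log de Rham-Witt complex.
The part of $\Omega_m$ whose weights are not divisible by $p$ has the form $C_m\oplus dC_m$.
We show that every log de Rham-Witt form is uniquely a sum
\[
	\sigma\omega+\sum_{i=1}^{m-1}\bigl(V^i\sigma a_i+dV^i\sigma b_i\bigr),
	\qquad \omega\in\Omega_m,\quad a_i,b_i\in C_{m-i}.
\]
This makes it evident that $\sigma$ is a quasi-isomorphism.
Existence follows from the projection formula.
Over a universal base without $p$-torsion, uniqueness follows by applying $F^ud$ and $F^u$, where $u$ is the largest index that occurs.
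The existence argument works with coefficients in any ideal, and this carries uniqueness over to every base.
We never have to multiply two such sums.

The sections are arranged as follows.
In \S\ref{sect:prelim}, we recall the objects that occur in the theorem and prove two base change properties.
From \cite{Ma} we take only the constructions of the complex, of its sheaf version and of $c_m$, which are needed to state the theorem.
The other inputs are two standard facts on Witt vectors and Kato's description of log crystalline cohomology by a log de Rham complex.

In \S\ref{sect:normal}, we establish the normal form.

In \S\ref{sect:comparison}, we deduce the comparison theorem.
We then check that the argument covers all log smooth $p$-saturated morphisms, so that $(\spadesuit)$ is unnecessary.
The weight spectral sequences and the overconvergent complex, which are the further topics of \cite{Ma}, are not treated here.

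Several ingredients come from earlier work.
The splitting into an integral part and an acyclic fractional part goes back to Deligne and Illusie (\cite{Ill} I.2), and the use of $F^u$ and $F^ud$ to detect the images of $dV^u$ and $V^u$ is classical (cf.\ \cite{Ill} I.3).
Expansions of the above shape appear in Hesselholt and Madsen's description of the absolute complex of a polynomial ring in one variable (\cite{HM} Theorem B), and in the work of Mu\~noz-Bertrand \cite{MB}, which uses basic Witt differentials.
From \cite{LZ} we borrow the use of phantom components over a torsion free base, the descent from such a base through a quotient procomplex, and the treatment of \'etale maps.
Our decomposition of $\Omega_m$ is the one in the usual proof of the Cartier isomorphism (cf.\ \cite{Ka} (4.12)).
Over a perfect field, Bhatt, Lurie and Mathew \cite{BLM} and Yao \cite{Yao} already replaced explicit bases by the Cartier isomorphism, using saturated Dieudonn\'e complexes.
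Our contribution is the direct proof of the normal form over an arbitrary pre-log base ring.

\subsection*{Notations}
The letter $p$ denotes a prime.
Rings of coefficients are commutative $\bZ_{(p)}$-algebras, monoids are fine and written additively, and log schemes are fine and separated.

We write $\pi$, $F$, $V$ for restriction, Frobenius and Verschiebung, and $\mathbf{w}_i$ for the Witt polynomials.
The ideal $VW_{m-1}(R)$ of $W_m(R)$ carries its canonical pd-structure.
A $W_m(R)$-module is regarded as a $W(R)$-module by restriction.
For an ideal $\fa\subset R$ we put $W(\fa)=\ker(W(R)\to W(R/\fa))$, and similarly for $W_m(\fa)$.
The ideal $W(\fa)$ is stable under $F$ and $V$.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Log schemes}

A pre-log ring $(R,P)$ is a ring $R$ with a homomorphism from a monoid $P$ to $(R,\times)$.
For $t\in P$, let $[t]$ be the Teichm\"uller lift of the image of $t$.
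The map $t\mapsto[t]$ defines a pre-log ring $W_m(R,P)$.
If $S=\Spec(R,P)$, we put $W_m(S)=\Spec W_m(R,P)$.

\begin{defn}
\label{defn:cases}
In the following charts, the basis element $e_i$ of $\bN^r$ maps to $T_i$.

(1) A log scheme over $S=\Spec R$, where $S$ has the trivial log structure, is of NCD type if \'etale locally it has a strict \'etale $S$-morphism to $\Spec(R[T_1,\dots,T_n],\bN^r)$, with $0\le r\le n$.
This holds for the log scheme attached to a smooth $R$-scheme with a relative normal crossing divisor.

(2) Let $S=\Spec(R,\bN)$, where $1\mapsto0$.
A log scheme over $S$ is semistable if \'etale locally it has a strict \'etale $S$-morphism to
\[
	\Spec(R[T_1,\dots,T_n]/(T_1\cdots T_r),\bN^r),\qquad 1\le r\le n,
\]
where $\bN\to\bN^r$ is the diagonal.
\end{defn}

\subsection{Log de Rham-Witt complex}

Let $(R,P)\to(A,Q)$ be a morphism of pre-log rings.

\begin{defn}
(\cite{Ma} Definition 3.4)
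A log $F$-$V$-procomplex over $(A,Q)/(R,P)$ is a projective system $(E_m,\pi)_{m\ge0}$ of strictly graded commutative differential graded $W_m(R)$-algebras, with $E_0=0$, together with the following maps, all compatible with $\pi$:
\begin{itemize}
\item $W_m(R)$-algebra homomorphisms $W_m(A)\to E_m^0$;
\item additive maps $d\log:Q\to E_m^1$ which vanish on $P$ and satisfy $d(d\log q)=0$ and $d[q]=[q]\,d\log q$;
\item graded ring homomorphisms $F:E_{m+1}\to E_m$ and graded additive maps $V:E_m\to E_{m+1}$, compatible with $F$ and $V$ on Witt vectors.
\end{itemize}
They are subject to the relations
\begin{gather*}
	FV=p,\qquad FdV=d,\qquad V(x\,Fy)=(Vx)\,y,\\
	Fd[a]=[a]^{p-1}d[a]\quad(a\in A),\qquad F\,d\log q=d\log q\quad(q\in Q).
\end{gather*}
\end{defn}

We call the third relation the projection formula.
Since $d$ is $W(R)$-linear, we have $Vdx=V(FdVx)=V(1)\,dVx=d(V(1)\,Vx)=dV(FVx)$. Thus
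\begin{equation}
\label{eq:Vd}
	Vd=p\,dV.
\end{equation}

The log de Rham-Witt complex $W_m\Lambda^\bullet_{(A,Q)/(R,P)}$ is the initial log $F$-$V$-procomplex.
It is constructed in \cite{Ma} \S3.4 as a quotient of the log pd de Rham complex of $W_m(A,Q)/W_m(R,P)$, starting from $W_1\Lambda^\bullet=\Lambda^\bullet_{(A,Q)/(R,P)}$, the log de Rham complex.
In particular it is generated as a differential graded ring by $W_m(A)$ and $d\log Q$, and $d$ is a pd-derivation on $W_m(A)$, that is, $d\gamma_j(x)=\gamma_{j-1}(x)\,dx$.
From now on we write
\[
	E_m=W_m\Lambda^\bullet_{(A,Q)/(R,P)}.
\]

\subsection{Base change}

For an ideal $\fa\subset R$, let $K_m(\fa)$ be the subgroup of $E_m$ generated by
\[
	V^i(\xi x),\quad dV^i(\xi x)\qquad(0\le i<m,\ \xi\in W(\fa),\ x\in E_{m-i}).
\]
Note that $K_m(R)=E_m$.

\begin{lem}
\label{lem:kernel}
The kernel of $E_m\to W_m\Lambda^\bullet_{(A/\fa A,Q)/(R/\fa,P)}$ is $K_m(\fa)$.
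\end{lem}

\begin{proof}
Clearly $K_m(\fa)$ lies in the kernel.
It is a differential graded ideal, by the projection formula and the Leibniz rule.
These ideals are stable under $\pi$, and under $V$ by \eqref{eq:Vd}.
They are stable under $F$: for $i\ge1$ use $FV=p$ and $FdV=d$, and for $i=0$ use $d(\xi x)=\xi\,dx$ and $F(\xi x)=F\xi\,Fx$.

Suppose that $w\in W_m(\fa A)$ has first component $\sum r_jf_j$, with $r_j\in\fa$ and $f_j\in A$.
Then $w-\sum[r_j][f_j]\in VW_{m-1}(\fa A)$.
By induction on $m$, the image of $W_m(\fa A)$ lies in $K_m(\fa)$.

Hence the quotients $E_m/K_m(\fa)$ form a log $F$-$V$-procomplex over $(A/\fa A,Q)/(R/\fa,P)$.
By the universal properties, the projection $E_m\to E_m/K_m(\fa)$ factors through the map in the statement.
\end{proof}

The next lemma is the one that allows the complex to be sheafified.
We include the argument of Langer and Zink for completeness.
It uses two facts on Witt vectors.

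\begin{itemize}
\item[(W1)] (\cite{LZ} Proposition A.8, Corollary A.11)
If $p$ is nilpotent in $A$ and $A\to B$ is \'etale, then $W_m(A)\to W_m(B)$ is \'etale.
Moreover the map $W_{m+1}(B)\otimes_{W_{m+1}(A)}W_m(A)\to W_m(B)$, formed with either $\pi$ or $F$, is bijective.
\item[(W2)] (\cite{LZ} \S1.1)
If $D:W_m(B)\to M$ is a pd-derivation, then
$[b]+V\rho\mapsto[b]^{p-1}D[b]+D\rho$
is a derivation $W_{m+1}(B)\to M$, where $W_{m+1}(B)$ acts on $M$ through $F$.
\end{itemize}

\begin{lem}
\label{lem:etale}
(cf.\ \cite{LZ} Proposition 1.7, \cite{Ma} Proposition 3.7)
If $p$ is nilpotent in $R$ and $A\to B$ is \'etale, the natural map
\[
	E'_m:=W_m(B)\otimes_{W_m(A)}E_m\to W_m\Lambda^\bullet_{(B,Q)/(R,P)}
\]
is bijective.
\end{lem}

\begin{proof}
By (W1), derivations extend uniquely from $W_m(A)$ to $W_m(B)$.
So $d$ extends to $E'_m$, and the natural map commutes with $d$.
Put $F(b\otimes x)=Fb\otimes Fx$ and $V(Fb\otimes x)=b\otimes Vx$ for $b\in W_{m+1}(B)$.
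The second formula defines $V$ on all of $E'_m$, by (W1) and the projection formula.
The axioms are immediate, except for the two involving $Fd$ on Witt vectors and on the image of $V$.

The derivations $dF$ and $pFd$ from $W_{m+1}(B)$ to $E'_m$ agree on $W_{m+1}(A)$, since there $dFa=FdVFa=Fd(V(1)a)=pFda$.
So they are equal, and
\[
	FdV(Fb\cdot x)=F(db\cdot Vx+b\,dVx)=pFdb\cdot x+Fb\cdot dx=d(Fb\cdot x).
\]
Next, $d$ is a pd-derivation on $W_m(B)$, because by (W1) the pd-ideal of $W_m(B)$ is generated by that of $W_m(A)$.
The derivation that (W2) attaches to $d$ agrees with $Fd$ on $W_{m+1}(A)$, hence on $W_{m+1}(B)$.
This gives $Fd[b]=[b]^{p-1}d[b]$ for $b\in B$.

The universal property now gives a map $W_m\Lambda^\bullet_{(B,Q)/(R,P)}\to E'_m$.
It is inverse to the natural map, since both differential graded rings are generated by $W_m(B)$ and $d\log Q$.
\end{proof}

\subsection{Comparison morphism}
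\label{subsect:morphism}

Let $p$ be nilpotent in $R$, and let $X$ be log smooth over $S=\Spec(R,P)$.
The complex $W_m\Lambda^\bullet_{X/S}$ of sheaves on $X_{\et}$ has sections $W_m\Lambda^\bullet_{(B,Q)/(R,P)}$ on an affine \'etale $X$-scheme $\Spec B$ with chart $P\to Q$ (\cite{Ma} Proposition-Definition 3.10).
Its terms are quasi-coherent on $W_m(X)$, by Lemma \ref{lem:etale}.
Put $W\Lambda^\bullet_{X/S}=\varprojlim_mW_m\Lambda^\bullet_{X/S}$.

Let $u_m$ be the projection from the log crystalline topos of $X/W_m(S)$ to $X_{\et}$.
As in \cite{Ma} \S2.3, the groups $H^*_{\logcrys}(X/W(S))$ are the cohomology of
\[
	\bR\varprojlim_m\bR\Gamma(X_{\et},\bR u_{m*}\mathcal{O}_{X/W_m(S)}).
\]

We recall the definition of $c_m$ (\cite{Ma} \S6.2).
A log Witt lift of a log smooth $S$-scheme $Y$ consists of compatible log smooth lifts $Y_m$ over $W_m(S)$ and compatible $W_m(S)$-morphisms $W_m(Y)\to Y_m$ extending $Y\to Y_m$.
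Given a closed immersion $X\to Y$, these morphisms send $W_m(X)$ to the log pd-envelope $D_m$ of $X$ in $Y_m$.
Then $c_m$ is the composite
\[
	\bR u_{m*}\mathcal{O}_{X/W_m(S)}
	\simeq\mathcal{O}_{D_m}\otimes\Lambda^\bullet_{Y_m/W_m(S)}
	\to W_m\Lambda^\bullet_{X/S}
\]
of Kato's isomorphism (\cite{Ka} (6.4)) and the pull-back of forms.
In general one makes this construction on an \'etale hypercovering of $X$.
The result does not depend on the choices, as one sees by taking products of embeddings, and it commutes with \'etale localization.
The same choices serve for all $m$, so $(c_m)_m$ is a morphism in the derived category of projective systems.

\section{Normal forms in the toric case}
\label{sect:normal}

In this section $p$ need not be nilpotent in $R$.

\subsection{The log de Rham complex of the lift}

\begin{defn}
\label{defn:admissible}
Let $P\subset Q$ be an inclusion of monoids and put $G=Q^{\gp}/P^{\gp}$.
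We call the inclusion admissible if the following conditions hold.

(a) Any two elements of $Q$ with the same class in $G$ both lie in $P+q$ for some $q\in Q$.

(b) $G$ has no $p$-torsion.

(c) Any element of $Q$ whose class lies in $pG$ belongs to $P+pQ$.
\end{defn}

Fix an admissible inclusion $P\subset Q$ and a pre-log ring $(R,P)$.
By (b), the $\bZ_{(p)}$-module $L=G\otimes\bZ_{(p)}$ is free of finite rank.
Write $\bar q$ for the image in $L$ of $q\in Q$.
Put
\[
	A_m=W_m(R)\otimes_{\bZ[P]}\bZ[Q],\qquad A=A_1,
\]
and let $T^q\in A_m$ be the image of $q$.
The log de Rham complex of $(A_m,Q)$ over $W_m(R,P)$ is
\[
	\Omega_m=A_m\otimes_{\bZ_{(p)}}{\textstyle\bigwedge}L,\qquad
	d(\xi T^q\lambda)=\xi T^q\,\bar q\wedge\lambda
	\quad(\xi\in W_m(R),\ \lambda\in{\textstyle\bigwedge}L),
\]
where $\bar q$ stands for $d\log q$.
Since $F[t]=[pt]$ for $t\in P$, there is a ring homomorphism
\[
	F:\Omega_{m+1}\to\Omega_m,\qquad F(\xi T^q\lambda)=F(\xi)\,T^{pq}\lambda.
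\]
The $W_m(R)$-algebra map $\delta:A_m\to W_m(A)$, $T^q\mapsto[q]$, induces a map of differential graded $W_m(R)$-algebras
\[
	\sigma:\Omega_m\to E_m=W_m\Lambda^\bullet_{(A,Q)/(R,P)}.
\]
It commutes with $\pi$ and $F$, and it is the identity for $m=1$.

Let $A_{m,k}$ be the $W_m(R)$-span of the $T^q$ with $\bar q=k$, so that $A_m=\bigoplus_{k\in L}A_{m,k}$.
An element $k\in L\setminus pL$ is part of a basis of $L$.
For each such $k$ we choose a decomposition $L=\bZ_{(p)}k\oplus L_k$, the same for all $R$ and $m$.
Put
\[
	\Omega'_m=\bigoplus_{k\in pL}A_{m,k}\otimes{\textstyle\bigwedge}L,
	\qquad
	C_m=\bigoplus_{k\notin pL}A_{m,k}\otimes{\textstyle\bigwedge}L_k.
\]

\begin{lem}
\label{lem:cartier}
(1) We have $\Omega_m=\Omega'_m\oplus C_m\oplus dC_m$ as $W(R)$-modules, and $d$ is injective on $C_m$.

(2) $\Omega'_m$ is the $W(R)$-submodule generated by $F\Omega_{m+1}$.
\end{lem}

\begin{proof}
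(1) On $A_{m,k}\otimes\bigwedge L$ the differential is $k\wedge{-}$.
If $k\notin pL$, then $\bigwedge L=\bigwedge L_k\oplus(k\wedge\bigwedge L_k)$, and $k\wedge{-}$ maps the first summand isomorphically onto the second.

(2) Clearly $F\Omega_{m+1}\subset\Omega'_m$.
Conversely, let $\bar q\in pL$.
Since $G/pG=L/pL$, condition (c) gives $q=t+pq'$ with $t\in P$ and $q'\in Q$.
Then $T^q\lambda=[t]\,F(T^{q'}\lambda)$.
\end{proof}

\subsection{Existence and uniqueness}

Consider the additive map
\begin{gather*}
	\Psi:N_m:=\Omega_m\oplus\bigoplus_{i=1}^{m-1}(C_{m-i}\oplus C_{m-i})\to E_m,\\
	\Psi(\omega,(a_i,b_i)_i)=\sigma\omega+\sum_{i=1}^{m-1}\bigl(V^i\sigma a_i+dV^i\sigma b_i\bigr).
\end{gather*}
It satisfies
\begin{equation}
\label{eq:dPsi}
	d\Psi(\omega,(a_i,b_i)_i)=\Psi(d\omega,(0,a_i)_i).
\end{equation}
For an ideal $\fa\subset R$, let $N_m(\fa)\subset N_m$ be the subgroup defined by $\omega\in W(\fa)\Omega_m$ and $a_i,b_i\in W(\fa)C_{m-i}$.

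\begin{lem}
\label{lem:existence}
We have $K_m(\fa)\subset\Psi(N_m(\fa))$ for every ideal $\fa\subset R$.
In particular, taking $\fa=R$, the map $\Psi$ is surjective.
\end{lem}

\begin{proof}
By the projection formula and the Leibniz rule, $VE_{m-1}+dVE_{m-1}$ is a differential graded ideal of $E_m$.
Its sum with $\sigma\Omega_m$ is therefore a differential graded subring.
This subring contains $d\log Q$ and the image of $W_m(A)=\delta(A_m)+VW_{m-1}(A)$.
Hence
\[
	E_m=\sigma\Omega_m+VE_{m-1}+dVE_{m-1}.
\]
Iterating and using \eqref{eq:Vd}, we see that each $E_m$ is generated as a group by elements $V^j\sigma\omega$ and $dV^j\sigma\omega$.
For $\xi\in W(\fa)$ we have $\xi V^jy=V^j(F^j\xi\cdot y)$ and $\xi\,dy=d(\xi y)$.
So, again by \eqref{eq:Vd}, the group $K_m(\fa)$ is generated by
\[
	V^i\sigma\omega,\quad dV^i\sigma\omega\qquad(0\le i<m,\ \omega\in W(\fa)\Omega_{m-i}).
\]

By \eqref{eq:dPsi}, it remains to show that these $V^i\sigma\omega$ lie in $\Psi(N_m(\fa))$.
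We use induction on $i$, the case $i=0$ being clear.
For $i\ge1$, Lemma \ref{lem:cartier} lets us write
\[
	\omega=\sum_j\xi_j\,F\eta_j+a+db,
\]
with $\xi_j\in W(\fa)$, $\eta_j\in\Omega_{m-i+1}$ and $a,b\in W(\fa)C_{m-i}$.
The projection formula and \eqref{eq:Vd} give
\[
	V^i\sigma\omega=V^{i-1}\sigma\Bigl(\sum_jV(\xi_j)\,\eta_j\Bigr)+V^i\sigma a+dV^i\sigma(p^ib).
\]
Since $V\xi_j\in W(\fa)$, the induction hypothesis applies to the first term.
The other two terms lie in $\Psi(N_m(\fa))$ by definition.
\end{proof}

\begin{lem}
\label{lem:uniqueness}
Suppose that $R$ is the monoid algebra $R_0[P]$, with its natural pre-log structure, over a ring $R_0$ without $p$-torsion.
Then $\Psi$ is injective.
\end{lem}

\begin{proof}
We first show that $\sigma$ is injective for every $m$.
Let $\omega\in\Omega_m$ satisfy $\sigma\omega=0$.
Since $\sigma$ commutes with $\pi$ and $F$ and is the identity on $\Omega_1$, the maps
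\[
	\pi^{m-1-i}F^i:\Omega_m\to\Omega_1\qquad(0\le i<m)
\]
kill $\omega$.
They then kill each coefficient $f\in A_m$ of $\omega$ with respect to a basis of $\bigwedge L$.
By (a), we can collect terms and write $f=\sum_j\xi_jT^{q_j}$, with $\xi_j\in W_m(R)$ and the $q_j$ in distinct classes of $G$.
Thus
\[
	\sum_j\mathbf{w}_i(\xi_j)\,T^{p^iq_j}=0\quad\text{in }A=R_0[Q]\qquad(0\le i<m).
\]
By (b), the summands are supported on distinct cosets of $P^{\gp}$, so each of them vanishes.
Monomials are not zero divisors in $R_0[Q]$, so $\mathbf{w}_i(\xi_j)=0$ for all $i<m$.
As $R$ has no $p$-torsion, all $\xi_j$ vanish, and $\omega=0$.

Now let $x=\Psi(\omega,(a_i,b_i)_i)$ be zero.
Suppose that some pair $(a_u,b_u)$ is nonzero, and take $u$ maximal.
We compute $F^udx$ and $F^ux$ by means of $FdV=d$ and $FV=p$.
Since $\sigma$ is injective, we obtain the following equations in $\Omega_{m-u}$:
\begin{align*}
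	da_u&=-F^ud\omega-\sum_{i<u}F^{u-i}da_i,\\
	p^ua_u+db_u&=-F^u\omega-\sum_{i<u}F^{u-i}(p^ia_i+db_i).
\end{align*}
Both right hand sides lie in the image of $F$, hence in $\Omega'_{m-u}$.
By Lemma \ref{lem:cartier} (1), the first equation gives $a_u=0$, and the second then gives $b_u=0$.
This is a contradiction.
So all pairs vanish, and $\sigma\omega=0$ gives $\omega=0$.
\end{proof}

\begin{prop}
\label{prop:normal}
The map $\Psi:N_m\to E_m$ is bijective for every pre-log ring $(R,P)$.
\end{prop}

\begin{proof}
Only injectivity remains.
Choose a polynomial ring $R_0$ over $\bZ_{(p)}$, in any number of variables, with a surjection onto $R$.
Together with $P\to R$, it gives a surjection $\widetilde R=R_0[P]\to R$, whose kernel we call $\fa$.
We mark with a tilde the objects formed over $(\widetilde R,P)$.
Then $A=\widetilde A/\fa\widetilde A$.
The map $\widetilde N_m\to N_m$ is surjective, is compatible with $\widetilde\Psi$ and $\Psi$, and kills $\widetilde N_m(\fa)$.

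Let $\Psi(\nu)=0$, and lift $\nu$ to $\tilde\nu\in\widetilde N_m$.
By Lemmas \ref{lem:kernel} and \ref{lem:existence},
\[
	\widetilde\Psi(\tilde\nu)\in\widetilde K_m(\fa)\subset\widetilde\Psi(\widetilde N_m(\fa)).
\]
Lemma \ref{lem:uniqueness} gives $\tilde\nu\in\widetilde N_m(\fa)$. Hence $\nu=0$.
\end{proof}

\begin{cor}
\label{cor:toric}
The map $\sigma:\Omega_m\to E_m$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
By Proposition \ref{prop:normal} and \eqref{eq:dPsi}, it is injective, and its cokernel is the direct sum of the complexes $C_{m-i}\oplus C_{m-i}$ with differential $(a,b)\mapsto(0,a)$.
These are acyclic.
\end{proof}

\section{Comparison theorem}
\label{sect:comparison}

In this section $p$ is nilpotent on the base.

\subsection{Log schemes with admissible charts}

\begin{prop}
\label{prop:comparison}
Let $X$ be a log scheme over $S=\Spec(R,P)$.
Assume that \'etale locally $X$ has a strict \'etale $S$-morphism to $\Spec(R\otimes_{\bZ[P]}\bZ[Q],Q)$ for some admissible inclusion $P\subset Q$.
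Then each $c_m$ is an isomorphism, and the $c_m$ induce an isomorphism
\[
	H^*_{\logcrys}(X/W(S))\to\mathbb{H}^*_{\et}(X,W\Lambda^\bullet_{X/S}).
\]
\end{prop}

\begin{proof}
The first assertion is \'etale local.
So we may take $X=\Spec(B,Q)$ with $B$ \'etale over $A$, in the notation of \S\ref{sect:normal}.
We reduce to $B=A$ by the method of \cite{LZ} Theorem 3.5.

The ideal $I_m=pW_m(R)+VW_{m-1}(R)$ is nilpotent, because $p$ is nilpotent in $W_m(R)$ and $V\xi\cdot V\eta=pV(\xi\eta)$.
The same holds with $A$ in place of $R$.
Recall that \'etale algebras and their homomorphisms lift uniquely across nilpotent ideals.
Let $B_m$ be the \'etale $A_m$-algebra lifting $B$.
By (W1), there is a unique isomorphism of $W_m(A)$-algebras
\[
	B_m\otimes_{A_m,\delta}W_m(A)\simeq W_m(B)
\]
lifting the identity of $B$.
The resulting maps $B_m\to W_m(B)$ make $X_m=\Spec(B_m,Q)$ a log Witt lift of $X$.

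By (a), each nonzero $G$-graded piece of $\bZ[Q]$ is a filtered union of free modules $\bZ[P]T^q$.
So $B_m$ is flat over $W_m(R)$, the pd-structure extends to $B_m$, and the log pd-envelope of $X$ in $X_m$ is $X_m$ itself.
By \S\ref{subsect:morphism} and Lemma \ref{lem:etale}, the morphism $c_m$ is represented by a map of complexes of sheaves whose sections over $X$ are
\[
	\sigma_B=1\otimes\sigma:B_m\otimes_{A_m}\Omega_m\to B_m\otimes_{A_m}E_m.
\]
The same description holds over every affine \'etale $X$-scheme.
It therefore suffices to prove that $\sigma_B$ is a quasi-isomorphism.

Choose $s$ with $p^sW_m(R)=0$, and put $\phi=F^s:A_{m+s}\to A_m$.
Modulo $I_{m+s}$ and $I_m$, this is the $p^s$-th power map of $A/pA$.
The relative Frobenius of the \'etale map $A/pA\to B/pB$ is an isomorphism.
Its $s$-th iterate therefore lifts to an isomorphism of \'etale $A_m$-algebras
\[
	B_{m+s}\otimes_{A_{m+s},\phi}A_m\simeq B_m.
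\]
The composite of $B_{m+s}\to B_m$ with $d$ is a derivation.
It vanishes on $A_{m+s}$, since $dT^{p^sq}=0$, and so it is zero.
Thus the differentials on both sides of $\sigma_B$ are $B_{m+s}$-linear.
It follows that $\sigma_B$, as a map of complexes, is the base change of $\sigma$ along the flat map $A_{m+s}\to B_{m+s}$.
By Corollary \ref{cor:toric}, it is a quasi-isomorphism.

For the second assertion, consider an affine \'etale $X$-scheme with a chart.
The sheaves $W_m\Lambda^i_{X/S}$ have no higher cohomology on it, and the transition maps on their sections are surjective.
Hence $\bR\varprojlim_mW_m\Lambda^\bullet_{X/S}=W\Lambda^\bullet_{X/S}$.
Now apply
$\bR\varprojlim_m\bR\Gamma(X_{\et},-)=\bR\Gamma(X_{\et},\bR\varprojlim_m-)$
to the isomorphism $(c_m)_m$.
\end{proof}

\subsection{NCD and semistable cases}

\begin{thm}
\label{thm:main}
(\cite{Ma} Theorems 7.2 and 7.9)
Let $R$ be a ring in which $p$ is nilpotent.
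Let $X$ be of NCD type over $S=\Spec R$, or semistable over $S=\Spec(R,\bN)$.
Then for every $m\ge1$ the comparison morphism
\[
	c_m:\bR u_{m*}\mathcal{O}_{X/W_m(S)}\to W_m\Lambda^\bullet_{X/S}
\]
is an isomorphism in $D^+(X_{\et},W_m(R))$.
These morphisms induce an isomorphism
\[
	H^*_{\logcrys}(X/W(S))\simeq\mathbb{H}^*_{\et}(X,W\Lambda^\bullet_{X/S}),
\]
in particular when $R$ is Noetherian and $X$ is proper over $R$.
\end{thm}

\begin{proof}
We check the hypothesis of Proposition \ref{prop:comparison}.
Take coordinates as in Definition \ref{defn:cases} near a point of $X$.
For $i>r$, one of $T_i$ and $T_i+1$ is a unit at this point.
After translating these coordinates and shrinking $X$, we may assume that $T_{r+1},\dots,T_n$ are units.
Then $X$ is strict \'etale over $\Spec(R\otimes_{\bZ[P]}\bZ[Q],Q)$, where $Q=\bN^r\oplus\bZ^{n-r}$ and $P$ is as follows.

In the NCD case, $P=0$ and $G=\bZ^n$.
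Conditions (a) and (b) are trivial, and (c) is the equality $Q\cap p\bZ^n=pQ$.

In the semistable case, $P=\bN e$ with $e=e_1+\dots+e_r$.
Then $G\simeq\bZ^{n-1}$, which gives (b).
For $q\in\bZ^n$, put $q^\circ=q-\min(q_1,\dots,q_r)\,e$.
This element lies in $Q$ and depends only on the class of $q$ in $G$.
Every $q\in Q$ lies in $P+q^\circ$, which gives (a).
Since $(pq)^\circ=pq^\circ$, we also get (c).
\end{proof}

The NCD case with $r=0$ is the comparison theorem of Langer and Zink for smooth schemes.

\subsection{The \texorpdfstring{$p$}{p}-saturated case}

This subsection is not needed for Theorem \ref{thm:main}.
Following Tsuji \cite{Ts}, a homomorphism $h:M\to M'$ of monoids is called $p$-saturated if it is integral and the map $M'\oplus_{M,p}M\to M'$, $(b,a)\mapsto pb+h(a)$, is exact.
Written out, these two conditions are as follows (see \cite{Ka} (4.1) for the first).

\begin{itemize}
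\item[(S1)] If $b\in M'$, $t\in M^{\gp}$ and $b+h(t)\in M'$, there is $c\in M$ with $b-h(c)\in M'$ and $t+c\in M$.
\item[(S2)] If $a\in M^{\gp}$, $b\in(M')^{\gp}$ and $h(a)+pb\in M'$, there is $c\in M^{\gp}$ with $a-pc\in M$ and $b+h(c)\in M'$.
\end{itemize}

A morphism of log schemes is $p$-saturated if it induces $p$-saturated maps on the geometric stalks of the sheaves $\mathcal{M}/\mathcal{O}^\times$.
Saturated morphisms have this property, and in characteristic $p$ it is equivalent to being of Cartier type (\cite{Ts}).
The definition of $c_m$ extends to a base that is not affine (\cite{HS} \S1.3), and is \'etale local on the base.

\begin{thm}
\label{thm:saturated}
Let $X\to S$ be a log smooth $p$-saturated morphism of fine log schemes, with $p$ nilpotent on $S$.
Then $c_m$ is an isomorphism for every $m\ge1$.
\end{thm}

\begin{proof}
We work \'etale locally around a geometric point $x$ of $X$ and its image in $S$.
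By Kato's criterion (\cite{Ka} (3.5), \cite{Og} Theorem IV.3.3.1), we may assume that $S=\Spec(R,P)$ and that $X$ is strict \'etale over $\Spec(R\otimes_{\bZ[P]}\bZ[Q],Q)$, where $P\subset Q$ and the order of the torsion of $G$ is invertible on $X$.
Thus (b) holds.

Shrink $X$ and $S$, and invert the elements of $P$ and $Q$ that map to units at $x$.
This preserves the properties just listed, and now $P/P^\times\to Q/Q^\times$ is the map on stalks at $x$.
So that map satisfies (S1) and (S2).
An element of $P^{\gp}$ lies in $P$ if and only if its class lies in $P/P^\times$, and the same is true for $Q$.
Lifting $c$, we see that $P\subset Q$ satisfies (S1) and (S2) as well.

If $b$ and $b+t$ lie in $Q$, with $t\in P^{\gp}$, then (S1) gives $b-c\in Q$ and shows that both lie in $P+(b-c)$.
This is (a).
If $a+pb\in Q$, with $a\in P^{\gp}$ and $b\in Q^{\gp}$, then (S2) gives
\[
	a+pb=(a-pc)+p(b+c)\in P+pQ.
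\]
This is (c), and Proposition \ref{prop:comparison} applies.
\end{proof}

\end{document}
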